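\documentclass[prl,aps,onecolumn,tightenlines]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}

\begin{document}

\title{The gravitational self-force on a compact object
approaching the singularity of a Schwarzschild black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the gravitational self-force on a particle of mass $\mu$ in the
last stage of its plunge into a Schwarzschild black hole of mass $M$, for
every geodesic with nonzero angular momentum $L$. The particle's radius $r$ is
defined gauge-invariantly, through the tidal field it experiences. As $r\to0$
the radial force is repulsive and asymptotic to
$\frac{55}{4}\kappa\mu^2(2ML^2)^{3/2}r^{-13/2}$. The constant
$\kappa\simeq2.07$ is given by an explicit integral, and depends neither on the
orbit nor on the initial data for the field. We bound the influence of the
particle's remote past using a sum over Teukolsky modes, and obtain the
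remaining contribution exactly from the plane-wave geometry that the particle
sees near the singularity.
\end{abstract}

\pacs{04.25.Nx, 04.30.Db, 04.70.Bw}
\maketitle

The capture of a compact object by a massive black hole is a prime source for
space-based gravitational wave astronomy, and modeling it requires one to go
beyond geodesic motion. The first correction in the mass ratio is the
gravitational {\it self-force} (SF), whose regularized form was found by Mino,
Sasaki and Tanaka \cite{MST} and by Quinn and Wald \cite{QW}. The SF can now be
computed along generic bound orbits in Kerr spacetime \cite{vdM}. Much less is
known about the plunge with which each capture ends.

Barack and Lousto \cite{BL} treated a radial plunge into a Schwarzschild black
hole by summing numerically computed modes in the Regge-Wheeler gauge. They
followed the force down to the horizon, found it to be directed inward, and
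cautioned that this finding depends on the gauge. Their calculation was later
confirmed and applied to the orbital evolution \cite{Ritter}, and the radiation
from radial infall has recently been studied analytically \cite{BD26}. We know
of no calculation of the gravitational SF inside the hole, for any orbit.
Numerical mode sums are poorly suited to the deep interior, where the relevant
multipole numbers grow without bound. There is, however, a compensating
simplification. A particle with angular momentum becomes ultrarelativistic near
the singularity, and the geometry it sees tends to a plane wave (a Penrose limit
\cite{Penrose}) which is the same for all such orbits \cite{Blau}.

Consider a particle of mass $\mu$ in the background metric $g_{\alpha\beta}$. It
moves on a geodesic of $g_{\alpha\beta}+h^{\rm R}_{\alpha\beta}$, where
$h^{\rm R}$ is the Detweiler-Whiting regular part of its field $h$ \cite{DW}.
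Let $U^\alpha$, $\tau$ and
${\cal E}^\alpha{}_\beta=R^\alpha{}_{\gamma\beta\delta}U^\gamma U^\delta$ be the
four-velocity, proper time and tidal tensor in this effective metric. Invariants
of ${\cal E}$ are familiar SF observables for circular orbits \cite{tidal}. Here
we use one of them as a clock:
\begin{equation}\label{clock}
\sigma\equiv\left(\tfrac{6}{25}\right)^{1/2}
\left(\tfrac12{\rm tr}\,{\cal E}^2\right)^{-1/4},
\qquad Q\equiv d\sigma/d\tau .
\end{equation}
On a non-radial background geodesic, $\sigma$ is asymptotic to the proper time
left before the singularity, so that $Q\to-1$. We denote by $\Delta$ the $O(\mu)$
change in $Q$ at fixed $\sigma$. It relates two scalars measured on the
worldline, and is therefore gauge invariant.

Our purpose is to show that, for every plunge with nonzero angular momentum,
\begin{equation}\label{main}
\Delta=[\kappa+o(1)]\,\frac{\mu}{\sigma}\qquad(\sigma\to0),
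\end{equation}
where
\begin{subequations}\label{kap}
\begin{gather}
\kappa=\sqrt7\;{\rm f.p.}\!\int_0^1\frac{{\cal G}(X)}{X^{3/2}}\,dX\simeq2.07,
\qquad
{\cal G}=\frac{2b+\frac12b^2+b_1^2+b_2^2}{\sqrt{(1-X)(1-X^7)}},
\qquad b=b_1+b_2,\label{kapa}\\
b_1=\frac{(1-X^6)^2+6X^5(1-X)^2}{5(1-X^7)},\qquad
b_2=-\frac{(1-X)(2+X+X^3+2X^4)}{5},\label{kapb}
\end{gather}
\end{subequations}
and ``f.p.'' is Hadamard's finite part at $X=0$. The derivation has three parts:
(i) a splitting of the field into pieces generated in successive epochs of the
plunge; (ii) a uniform bound showing that the old pieces become negligible;
(iii) an exact evaluation of the recent piece in the limiting plane wave. Penrose
limits have been applied to Green's functions before \cite{HD}, and the
ultrarelativistic SF was studied by other means in \cite{GP}. The interior
asymptotics of a fixed smooth scalar wave are known \cite{FS}, but step (ii)
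requires uniformity over increasingly narrow and boosted wave packets.

We use units $G=c=1$ and signature ${-}{+}{+}{+}$, and set the black hole mass
$M$ to unity during the derivation. The background orbit is equatorial, with
specific energy $E$ and specific angular momentum $L>0$. It reaches $r=0$ at
$\tau=t=\varphi=0$, and we write $s\equiv-\tau$. The field $h$ may be any solution
of the linearized Einstein equations in the interior which is smooth away from the
worldline and, near it, differs from the Detweiler-Whiting singular field by a
smooth tensor. Nothing else is assumed about the initial data. The limit
$\sigma\to0$ is taken in the term linear in $\mu$, so Eq.~(\ref{main}) describes
the stage $\mu\ll\sigma$.

We begin by separating the local and cumulative contributions to $\Delta$. On a
background geodesic whose tangent has arbitrary norm $\nu\equiv-U^\alpha U_\alpha$,
\begin{equation}\label{bg}
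{\rm tr}\,{\cal E}^2=\frac{6}{r^6}\left(\nu^2+\frac{3\nu L^2}{r^2}
+\frac{3L^4}{r^4}\right),\qquad
\dot r^2=E^2-\left(1-\frac2r\right)\left(\nu+\frac{L^2}{r^2}\right).
\end{equation}
Hence $\sigma\simeq s\simeq\frac25r^{5/2}(2L^2)^{-1/2}$, and $Q$ is a smooth
function of $r$, $\nu r^2/L^2$ and $E^2r^3/L^2$ which equals $-1$ at $r=0$. Regard
$\sigma$ and $Q$ as functions of the metric, the position and the tangent, and let
$\delta_h$ denote their variation with the metric alone. Then
\begin{equation}\label{split}
\Delta=\left[\delta_hQ-(\dot Q/\dot\sigma)\,\delta_h\sigma\right]
+O\!\left(r|\delta L|+r^2|\delta\nu|+r^3|\delta E|\right),
\end{equation}
where $\delta L$, $\delta\nu$ and $\delta E$ are the accumulated shifts of the
osculating background constants. The term in brackets is local. It is linear in
$h^{\rm R}$ and its first three derivatives, and is unchanged by constant
rescalings of the metric or of the tangent.

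Next we introduce coordinates adapted to the plunge. Let
\[
r=1-\cos\eta,\qquad \vartheta=\theta-\pi/2,\qquad
\zeta=-(\varphi+\eta),\qquad w=r^2/\sin\eta\simeq\eta^3/4 ,
\]
so that $\eta$ decreases to zero at the singularity and
$ds^2=r^2(-d\eta^2+d\vartheta^2+\cos^2\!\vartheta\,d\varphi^2+dt^2/w^2)$. On the
orbit $d\eta/d\tau=-(L^2+r^2+E^2w^2)^{1/2}/r^2$, which gives $s\simeq\eta^5/(20L)$,
$\zeta=O(\eta^5)$ and $t=O(\eta^7)$. For small $\epsilon$ and
$\epsilon^2\le\lambda\le1$, we define the {\it chart} $(\epsilon,\lambda)$ by
\begin{equation}\label{chart}
\eta=\epsilon\hat\eta,\qquad \zeta=\epsilon\lambda^2\hat\zeta,\qquad
\vartheta=\epsilon\lambda\hat\vartheta,\qquad t=\epsilon^4\lambda\hat t,\qquad
(\hat g,\hat h,\hat U)=\left(\frac{g}{\epsilon^6\lambda^2},
\frac{h}{\epsilon^6\lambda^2},\epsilon^5U\right).
\end{equation}
The rescaled metric is
\begin{equation}\label{ghat}
\hat g=\frac{r^2}{\epsilon^4}\left[\cos^2\!\vartheta\,
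(2\,d\hat\eta\,d\hat\zeta+\lambda^2d\hat\zeta^2)
-\frac{\sin^2\!\vartheta}{\lambda^2}\,d\hat\eta^2+d\hat\vartheta^2
+\frac{\epsilon^6}{w^2}\,d\hat t^2\right].
\end{equation}
On a fixed box of hatted coordinates (always taken away from $\hat\eta=0$) it is
smooth and nondegenerate down to $\epsilon=0$ and $\lambda=0$, with
$\hat\zeta-\hat\eta$ as a time function. The worldline and $\hat U$ are bounded
there, and the rescaled ${\rm tr}\,{\cal E}^2$ is bounded away from zero. The local
term in Eq.~(\ref{split}) is therefore $O(\hat h^{\rm R})$ in any of these charts.
Here and below, an order estimate in a chart includes any fixed number of hatted
derivatives, and is uniform in $\epsilon$ and $\lambda$.

The chart $(\epsilon,\epsilon^2)$ is the particle's own frame: $\hat g=g/\epsilon^{10}$,
and the rescaled mass is $\mu/\epsilon^5$. As $\epsilon\to0$ its metric becomes
\begin{equation}\label{rosen}
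\tfrac14\hat\eta^4(2\,d\hat\eta\,d\hat\zeta+d\hat\vartheta^2)
+4\hat\eta^{-2}d\hat t^2 .
\end{equation}
This is a plane wave with phase $u\propto-\hat\eta^5$ and transverse scale factors
$|u|^{-1/5}$ and $|u|^{2/5}$. After a boost, its Brinkmann form \cite{Blau} and
the limiting worldline are
\begin{equation}\label{pw}
ds^2=-2\,du\,dv+H_{ij}x^ix^jdu^2+dx^idx^i,\qquad
H=\frac{6}{25u^2}\,{\rm diag}(1,-1),\qquad (u,v,x^i)=(\tau,\tau/2,0).
\end{equation}
On every timelike geodesic of this wave $\sigma=-u/\dot u$ and $Q=-1$ exactly.

We now split the field into epochs, keeping each source conserved. Let $T$ be the
particle's stress tensor. Let $T_\epsilon$ be that of a particle which follows the
same worldline but evaporates smoothly between $\eta=\epsilon$ and
$\eta=\epsilon/2$, by emitting two equal beams of null dust along $U\pm e$. Here
$e$ is the unit vector along the part of $\partial_t$ orthogonal to $U$. To evaluate
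$\Delta$ at $\eta=\epsilon$, fix a small $\epsilon_0$ and a large $K$, choose
$\epsilon_0>\epsilon_1>\dots>\epsilon_J=K\epsilon$ with consecutive ratios between
2 and 4, and write
\begin{equation}\label{pieces}
h=h_0+\sum_{j=1}^Jh_j+h_{\rm rec}.
\end{equation}
The fields $h_j$ and $h_{\rm rec}$ are the retarded Lorenz-gauge solutions with
sources $T_{\epsilon_j}-T_{\epsilon_{j-1}}$ and $T-T_{\epsilon_J}$. The remainder
$h_0$ has source $T_{\epsilon_0}$ and carries the initial data.

Only the causal past ${\cal P}$ of the worldline matters. Consider a causal curve
that leaves the worldline at $\eta=\epsilon'$ and later rejoins it and follows it to
the end. Its angular speed $\alpha$ obeys $\alpha^2+(dt/d\eta)^2/w^2\le1$, while
$\int\alpha\,d\eta\ge\epsilon'-O(\epsilon'^5)$. Thus
$\int(dt/d\eta)^2w^{-2}d\eta=O(\epsilon'^5)$. The Schwarz inequality for $t$, and
the triangle inequality on the sphere for $\vartheta$ and $\zeta$, give
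\begin{equation}\label{diamond}
t^2=O(\eta^7\epsilon'^5),\qquad \vartheta=O(\epsilon'^3),\qquad
\zeta=O(\epsilon'^5).
\end{equation}
The support of $h_j$ in ${\cal P}$ therefore has bounded coordinates in the chart
$(\epsilon_j,\epsilon_j^2)$. On the beams of $T_{\epsilon'}$, on the other hand,
$|dt/d\eta|$ is of order $\eta^6/\epsilon'$, so $|t|$ exceeds a fixed multiple of
$\epsilon'^6$ once $\eta<\epsilon'/4$. By Eq.~(\ref{diamond}), $h_j$ is a vacuum
perturbation near ${\cal P}$ for $\eta<c\epsilon_j$, with a fixed $c>0$.

All these sources are smooth along timelike curves or worldsheets. They have no null
singular directions, so their fields are smooth off their supports \cite{DH}. In the
chart $(\epsilon_j,\epsilon_j^2)$ the metric, worldline and beams depend smoothly on
$\epsilon_j$ down to zero. Continuous dependence for the wave equation on compact
sets then gives $\hat h_j=O(\mu/\epsilon_j^5)$ away from the sources. Since the
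singular field is constructed locally, it also shows that $h^{\rm R}_{\rm rec}$,
suitably rescaled, converges to its counterpart in the wave (\ref{pw}) as
$\epsilon\to0$ at fixed $K$.

To follow $h_j$ to much later times we leave the Lorenz gauge. Let $l$ and
$\mathsf m$ be the radial and angular Kinnersley vectors, $Z=l\wedge\mathsf m$, and
$D=l^\alpha\partial_\alpha$. The radiation-gauge field \cite{CCK}
\begin{equation}\label{hertz}
h_{\alpha\beta}={\rm Re}\,\nabla^\gamma\!\left[r^4\nabla^\delta\!
\left(r^{-4}\Phi\,Z_{\gamma(\alpha}Z_{\beta)\delta}\right)\right]
\end{equation}
solves the vacuum equations whenever $\Phi$ solves the spin $-2$ Teukolsky equation
${\cal T}\Phi=0$ \cite{Teuk}, and its Weyl scalar $\psi_0$ is a constant multiple of
$D^4\bar\Phi$. In the chart $(\epsilon,\lambda)$ one finds directly that
$Z_{\alpha\beta}/(\epsilon^7\lambda)$ is smooth and has a nonzero limit, and that
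\begin{equation}\label{Dscale}
D=-\frac{1}{\epsilon\lambda^2\sin\eta}\left[\partial_{\hat\zeta}
+\lambda\frac{w}{\epsilon^3}\partial_{\hat t}-\lambda^2\partial_{\hat\eta}\right].
\end{equation}
Counting powers in Eq.~(\ref{hertz}) and in the definition of $\psi_0$ gives
\begin{equation}\label{count}
\hat h=(\epsilon\lambda)^{-4}\,O(\Phi),\qquad
\psi_0=(\epsilon\lambda)^{-4}\,O(\hat h).
\end{equation}

We construct a potential $\Phi_j$ for $h_j$ by integrating $\psi_0$ four times along
the rays of $l$, as in Refs.~\cite{Ori,GHZ}. By Eq.~(\ref{Dscale}), $\hat\eta$ and
$\hat t$ are nearly constant on these rays. A ray followed to the past from the
vacuum part of ${\cal P}$ thus leaves the support of $h_j$ without meeting the beams
(after a slight decrease of $c$), and we give $\Phi_j$ zero data there. The
Teukolsky-Starobinsky identity says that $D^4$ intertwines $\bar{\cal T}$ with the
spin $+2$ operator, which annihilates $\psi_0$. So $D^4(\bar{\cal T}\bar\Phi_j)=0$,
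and hence ${\cal T}\Phi_j=0$.

The difference between $h_j$ and the field (\ref{hertz}) has $\psi_0=0$ and vanishes
initially on each ray, and is therefore pure gauge. Indeed, once
$h_{\alpha\beta}l^\beta=0$ is imposed by integration along the rays, the equations
$\delta R_{ll}=0$, $\psi_0=0$, $\delta R_{l\mathsf m}=0$ and
$\delta R_{\mathsf m\bar{\mathsf m}}=0$ are, in turn, homogeneous ordinary
differential equations for the four remaining components. At $\eta\sim c\epsilon_j$
the rescaled gauge vector is $O(\mu/\epsilon_j^5)$, and we switch it on smoothly
there. At the same epoch Eqs.~(\ref{Dscale}) and (\ref{count}) give
\begin{equation}\label{Phij}
\Phi_j=O(\mu\lambda_j^4/\epsilon_j),\qquad \lambda_j\equiv\epsilon_j^2 .
\end{equation}
Let $\chi(\eta)$ rise from 0 to 1 during this epoch. Within ${\cal P}$, $\chi\Phi_j$
is the retarded solution with source $[{\cal T},\chi]\Phi_j$. By Eq.~(\ref{diamond})
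we may cut this source off outside a fixed box without affecting ${\cal P}$.

The key step is the following bound. {\em Suppose that
${\cal T}\Phi=(\epsilon_*\lambda)^{-2}S$, where $S$ is $O(1)$ and supported in a fixed
box of the chart $(\epsilon_*,\lambda)$. Then the retarded solution is $O(1)$ on the
worldline in every later chart $(\epsilon,\lambda)$.}

To prove it, note that $\partial_t$ and the rotations commute with ${\cal T}$. Let
${\cal J}$ be the rotation that reduces to $\partial_\vartheta$ at $\varphi=0$. The
operators $\epsilon_*^4\lambda\partial_t$, $\epsilon_*\lambda^2\partial_\varphi$ and
$\epsilon_*\lambda{\cal J}$ have bounded coefficients in the chart
$(\epsilon_*,\lambda)$, so they map $S$ to a source of the same type. They also
control the $\hat t$, $\hat\zeta$ and $\hat\vartheta$ derivatives in all later charts.
It is thus enough to bound $[\eta(\partial_\eta-\partial_\varphi)]^p\Phi$ for each $p$,
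where $\partial_\eta$ is now taken at fixed $\varphi$. For a mode
$R(\eta)\,Y_{\ell m}(\theta)e^{im\varphi-ikt}$, with $Y_{\ell m}$ of spin weight $-2$,
the homogeneous equation reads
\begin{equation}\label{radial}
R''-3\cot\eta\,R'+\left[\Omega^2-\tfrac94+4ikw'\right]R=0,\qquad
\Omega\equiv\left[(\ell+\tfrac12)^2+k^2w^2\right]^{1/2}.
\end{equation}
The function $\Omega$ increases with $\eta$ and exceeds $|m|$, and its
$\eta\partial_\eta$ derivatives are $O(\Omega-\ell-\frac12)$. Hence
$|{\pm}\Omega-m|$ also increases with $\eta$, and changes by a bounded factor across
the source. We set $\omega_\pm=1+\epsilon_*|{\pm}\Omega(\epsilon_*)-m|$.

Where $\Omega\eta$ is large, Eq.~(\ref{radial}) has the Liouville-Green solutions
\cite{Olver}
\begin{equation}\label{WKB}
R_\pm=(\sin\eta)^{3/2}\,\Omega^{-1/2}(\Omega+kw)^{\mp2}\,
e^{\pm i\int\Omega\,d\eta}\left[1+O(1/\Omega\eta)\right].
\end{equation}
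We may differentiate this relation any fixed number of times, provided the expansion
is carried to high enough order and imposed as data at the largest $\eta$. Let $\eta'$
lie in the source and let $\eta<\eta'$ lie in this zone. Since $\Omega(\eta)>1/\eta'$,
\[
\Omega(\eta')/\Omega(\eta)\le1+\eta'\left[\Omega(\eta')-\ell-\tfrac12\right]
=O(\omega_\pm).
\]
With $(\Omega+kw)(\Omega-kw)=(\ell+\frac12)^2$ this gives
$|R_\pm(\eta)/R_\pm(\eta')|=O(\omega_\pm^{5/2})$. Each application of
$\eta(\partial_\eta-im)$ costs one more factor $O(\omega_\pm)$.

Where $\Omega\eta$ is bounded, Eq.~(\ref{radial}) is the Euler equation
$(\eta\partial_\eta)^2R=4\eta\partial_\eta R$, with solutions $1$ and $\eta^4$, plus
corrections with coefficients $O(\Omega\eta)$. These are integrable against
$d\eta/\eta$, and $|m|\eta$ is bounded, so no further growth occurs down to $\eta=0$.
The radial Green's function is consequently a sum of two terms, each equal to
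$\exp(\mp i\int^{\eta'}\!\Omega\,d\eta)$ times an amplitude. After $p$ derivatives, this
amplitude and its $\eta'\partial_{\eta'}$ derivatives are
$O[\omega_\pm^{p+5/2}/(\Omega+1/\epsilon_*)]$, with $\Omega$ evaluated at $\epsilon_*$.
(If $\Omega\epsilon_*$ is itself bounded, so are $\omega_\pm$, and no splitting is
needed.)

We now integrate against the source, writing
$e^{-im\varphi'}=e^{im(\eta'+\zeta')}$. Integration by parts in $\eta'$ gains any power
of $1/\omega_\pm$, and in $\zeta'$ any power of $(1+|m|\epsilon_*\lambda^2)^{-1}$. The
source has coordinate volume $O(\epsilon_*^7\lambda^4)$. The quantity to be bounded is
therefore at most a constant times
\begin{equation}\label{modesum}
\epsilon_*^5\lambda^2\sup_{\theta,\theta'}
\sum_m\frac{1}{(1+|m|\epsilon_*\lambda^2)^2}\sum_\ell\int dk\,
\frac{|Y_{\ell m}(\theta)Y_{\ell m}(\theta')|}{(|m|+1/\epsilon_*)\,\omega^3},
\qquad \omega\equiv1+\epsilon_*(\Omega-|m|),
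\end{equation}
with $\theta$ and $\theta'$ near the equator.

Fix $m$ and consider the modes with $\omega\le A$. Setting $a=A/\epsilon_*$, they have
$\ell\le|m|+a$ and $k^2w^2\le a(a+2|m|)$. A combination $f(\theta)$ of their harmonics
obeys $\|\partial_\theta f\|^2=O[a(a+|m|)]\|f\|^2$. This follows from the angular
equation, whose eigenvalue is $\ell(\ell+1)-4$ and whose potential is
$(m-2\cos\theta)^2/\sin^2\theta\ge m^2-4$. The one-dimensional Sobolev inequality then
gives $\sum_\ell|Y_{\ell m}|^2=O([a(a+|m|)]^{1/2})$ near the equator. For these modes,
\[
\sum_\ell\int dk\,|Y_{\ell m}(\theta)Y_{\ell m}(\theta')|
=O\!\left[\epsilon_*^{-3}a(a+|m|)\right]
=O\!\left[A^2\epsilon_*^{-4}(|m|+1/\epsilon_*)\right].
\]
Summing over $A=1,2,4,\ldots$ with weight $A^{-3}$, the inner sum in
Eq.~(\ref{modesum}) is $O(\epsilon_*^{-4})$. The sum over $m$ supplies a factor
$O(\epsilon_*^{-1}\lambda^{-2})$. The total is $O(1)$, which proves the bound.

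Equation (\ref{Phij}) thus persists along the worldline, and Eq.~(\ref{count}) yields
\begin{equation}\label{old}
\hat h_j=O\!\left(\frac{\mu}{\epsilon_j\,\epsilon^4}\right)
\qquad\mbox{in the chart }(\epsilon,\lambda_j).
\end{equation}
The same holds for $h_0$. For small enough $\eta$ it is a smooth vacuum perturbation on
a spherically symmetric neighborhood of ${\cal P}$, since $|t|=O(\eta^4)$ in ${\cal P}$
while its beams stay away from $t=0$. We cut off the Cauchy data of its Regge-Wheeler
and Zerilli functions in $t$, and expand in modes with real $k$. Each mode with
$\ell\ge2$ is gauge equivalent to one of the form (\ref{hertz}). The potential is
obtained from $r^4\psi_4$ on dividing by $(\ell-1)\ell(\ell+1)(\ell+2)\pm12ik$, which
never vanishes \cite{Ori,inv}. It is therefore smooth, and our bound applies to it. The
modes $\ell\le1$ are, up to gauge, the mass perturbation $\propto(dt^2+w^2d\eta^2)/r$
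and the spin perturbations such as $\sin^2\theta\,dt\,d\varphi/r$. By
Eq.~(\ref{chart}) these are $O(1)$ and $O(\epsilon^{-3})$ at fixed $\lambda$.

Summing Eq.~(\ref{old}) over $\epsilon_j\ge K\epsilon$, the old pieces contribute
$O[\mu/(K\epsilon^5)]$ to the local term in Eq.~(\ref{split}). The cumulative term is
smaller still. While $\eta$ halves, a field $\hat h$ in the chart $(\epsilon,\lambda)$
changes the rescaled constants of motion $L$, $\nu\epsilon^4/\lambda^2$ and
$E\epsilon^3/\lambda$ by $O(\hat h)$. At each earlier time the splitting
(\ref{pieces}), stopped at the appropriate $j$, writes $h^{\rm R}$ as a sum of old
pieces obeying Eq.~(\ref{old}) and a recent part of size $O(\mu/\eta^5)$ in the
particle's frame. The resulting geometric sums give $\delta L=O(\mu\epsilon^{-5})$,
$\delta\nu=O(\mu\epsilon^{-8})$ and $\delta E=O(\mu\epsilon^{-7})$, so the cumulative
term is $O(\mu\epsilon^{-4})$. Since $s$ is of order $\epsilon^5$, we arrive at
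\begin{equation}\label{reduce}
s\Delta/\mu=\kappa_K+O(1/K)+o(1)\qquad(\epsilon\to0\mbox{ at fixed }K),
\end{equation}
where $\kappa_K$ is the value of $s\,\delta_hQ/\mu$ for $h^{\rm R}_{\rm rec}$ in the
plane wave. The left-hand side does not involve $K$. It follows that $\kappa_K$
converges as $K\to\infty$, and that $s\Delta/\mu$ has the same limit. This limit is
independent of $E$, $L$ and the initial data.

We turn to its evaluation. The Lorenz-gauge Green's function of a plane wave was found
by Harte \cite{Harte}. We give a short derivation of the part we need, by a device
related to spin raising \cite{ACMN}. Use the frame $n=\partial_v$,
$\bar n=\partial_u+\frac12H_{ij}x^ix^j\partial_v$, $e_i=\partial_i$, and the commuting
null rotation generators $N_i$ defined by $N_i\bar n=e_i$, $N_ie_j=\delta_{ij}n$,
$N_in=0$. On frame components $\nabla_u=\partial_u-H_{ij}x^iN_j$, while $\nabla_v$ and
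$\nabla_i$ are partial derivatives. Because $H$ is traceless, the curvature term
$2R_{\alpha\gamma\beta\delta}\bar h^{\gamma\delta}$ in the equation for the
trace-reversed field equals $-H_{ij}N_iN_j\bar h$. The full wave operator is then
\begin{equation}\label{op}
-2\partial_u\partial_v+\partial_i\partial_i
-H_{ij}(x^i\partial_v-N_i)(x^j\partial_v-N_j).
\end{equation}
This is the scalar operator with $x^i$ replaced by $x^i-N_i\partial_v^{-1}$, where
$\partial_v^{-1}$ is the retarded integral.

The scalar Green's function, normalized to the source $-4\pi\delta^4$, is
$W\delta(v-v'-I)$ for $u>u'$ \cite{Harte}, with
\[
W=(B_1B_2)^{-1/2},\qquad
I=\sum_i\frac{(\partial_uB_i)x_i^2-2x_ix_i'-(\partial_{u'}B_i)x_i'^2}{2B_i}.
\]
Here $B_i$ solves $\partial_u^2B_i=H_{ii}B_i$ with $B_i=0$ and $\partial_uB_i=1$ at
$u=u'$. For the profile (\ref{pw}), writing $u=-s$ and $X=(u/u')^{1/5}$, we find
\begin{equation}\label{B}
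B_1=\tfrac57s\,(X^{-6}-X),\qquad B_2=5s\,(X^{-3}-X^{-2}),\qquad
\frac{\partial_uB_i-\partial_{u'}B_i-2}{B_i}=\frac{b_i}{s},
\end{equation}
with $b_i$ as in Eq.~(\ref{kapb}). Shifting both $x$ and $x'$ and then setting them to
zero, the tensor Green's function becomes
\[
W\exp\!\left(-\frac{{\cal N}}{2s}\,\partial_v^{-1}\right)\delta(v-v'),
\qquad {\cal N}\equiv\sum_ib_iN_i^2 .
\]
On the source $UU$, where $U=\bar n+n/2$, the series terminates:
\[
{\cal N}(UU)=b\,(nU+Un)+2\sum_ib_ie_ie_i,\qquad
{\cal N}^2(UU)=2(b^2+2b_1^2+2b_2^2)\,nn,\qquad {\cal N}^3(UU)=0 .
\]
The tail field is therefore $4\mu\int V\,d\tau'$, with the traceless kernel
\begin{equation}\label{tail}
V=W\left[-\frac{b}{2s}(nU+Un)-\sum_i\frac{b_i}{s}\,e_ie_i
+\frac{b^2+2b_1^2+2b_2^2}{4s^2}\,(v-v')\,nn\right].
\end{equation}

For a particle that has existed forever the tail integral diverges in the remote past,
since
\[
W|d\tau'|=\sqrt7\,X^{-3/2}\left[(1-X)(1-X^7)\right]^{-1/2}dX .
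\]
Only half-odd-integer powers of $X$ occur, in $V\,d\tau'$ and in its derivatives. The
finite part thus involves no logarithm, and defines a self-similar regular field. For
this field $\delta_h\sigma$ is a constant multiple of $\mu$, by scaling. Differentiating
$\sigma=-u/\dot u+\delta_h\sigma$ along the perturbed geodesic gives
$\delta_hQ=-s\,\ddot u$. The local curvature terms in $\nabla h^{\rm R}$ drop out of the
geodesic equation \cite{PPV}, whose $u$ component is
\begin{align}
\ddot u=\nabla_Uh^{\rm R}_{nU}-\tfrac12\nabla_nh^{\rm R}_{UU}
&=-\frac{d}{d\tau}\left[\frac{2\mu}{s}\,{\rm f.p.}\!\int bW\,d\tau'\right]
-\frac{\mu}{2s^2}\,{\rm f.p.}\!\int(b^2+2b_1^2+2b_2^2)W\,d\tau'\nonumber\\
&=-\kappa\mu/s^2 .\label{uddot}
\end{align}
Both integrals are pure numbers, and they combine into Eq.~(\ref{kapa}). Hence
$\delta_hQ=\kappa\mu/s$ for the self-similar field.

It remains to justify the finite part, that is, to show that $\kappa_K\to\kappa$. Choose
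units in which the evaporation starts at $\hat\eta=1$, so that the field is evaluated at
$\hat\eta=1/K$. The field $h^{\rm R}_{\rm rec}$ differs from the self-similar one by two
terms. The first is the finite-part tail integral over the remote past. By
Eq.~(\ref{B}), it and its derivatives have expansions in half-odd-integer powers of
$\hat\eta$ on the worldline.

The second is the field of the beams. These may be cut off outside ${\cal P}$, so at late
times their field is a smooth homogeneous solution vanishing for sufficiently negative
$\hat\zeta$. By Eq.~(\ref{op}) it is a finite sum of operators
$(N_i\partial_i\partial_v^{-1})^q$ acting on scalar waves. Take the Laplace transform of
such a wave in $\hat\zeta$, with variable $z$ and ${\rm Re}\,z>0$, and its Fourier
transform in $\hat\vartheta$ and $\hat t$. In the metric (\ref{rosen}) it evolves from
$\hat\eta=c$ by the factor
\[
\left(\frac{c}{\hat\eta}\right)^{1/2}
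\exp\left[-\frac{(c-\hat\eta)k_\vartheta^2+(c^7-\hat\eta^7)k_t^2/112}{2z}\right].
\]
The exponential is bounded by unity, so the wave is $\hat\eta^{-1/2}$ times a function
smooth at $\hat\eta=0$. The transformation to the Brinkmann frame is rational in
$\hat\eta$. Both terms therefore give $\kappa_K-\kappa$ an asymptotic expansion in
half-odd-integer powers of $K$, with no constant term. We have already shown that
$\kappa_K$ has a finite limit. The growing powers must then cancel, and the limit is
$\kappa$. This establishes Eq.~(\ref{main}).

The value of $\kappa$ is easily found by hand. Since ${\cal G}(0)=-9/50$,
\begin{equation}\label{num}
\kappa=\sqrt7\left[\frac{9}{25}
+2\int_0^1\frac{{\cal G}(\xi^2)+9/50}{\xi^2}\,d\xi\right].
\end{equation}
At $\xi=0,\frac18,\ldots,1$ the integrand takes the values
$0.1100$, $0.1146$, $0.1285$, $0.1528$, $0.1911$, $0.2513$, $0.3278$, $0.3515$ and
$0.1800$. Simpson's rule gives $0.211$ for the integral, and $\kappa\simeq2.07$. The sign
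does not rest on this quadrature. Equation (\ref{kapb}) implies $5b_1\ge1-X^6$,
$-5b_2\ge(1-X)(2+X)$ and $5b\ge-(1-X)$. These give ${\cal G}\ge-(9+12X^2)/50$, and hence
$\kappa\ge\sqrt7/5$.

As a check on the sign and normalization, replace the amplitude $6/25$ in Eq.~(\ref{pw})
by a small number $\gamma$. In the remote past one then has $b_{1,2}\simeq\pm\gamma$,
$b\simeq-2\gamma^2$ and $W|d\tau'|\simeq y^{\gamma^2-1}dy$, where $y=u'/u$. The integrand
of $\kappa$ is $O(\gamma^2)$, but the finite part has a pole, and
$\kappa\to-2\gamma^2\,{\rm f.p.}\!\int_1^\infty y^{\gamma^2-1}dy=2$. The result
$Q=-(1-2\mu/\sigma)$ is the expected Shapiro delay of a weak wave front arriving at the
mass $\mu$. For the Schwarzschild amplitude, the nonlinearity of the wave raises this
coefficient by about $3.5\%$.

Finally, we express the result as a force, restoring $M$. Define the particle's radius $r$
as the radius at which the unperturbed orbit has the same value of $\sigma$. This fixes the
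radial gauge freedom on the worldline by a local measurement. Equation (\ref{main}) then
reads $\dot r=\dot r_{\rm geo}(r)\,[1-(\kappa+o(1))\mu/\sigma]$. Our estimates hold with one
more derivative, so this relation may be differentiated. Using
$\dot r_{\rm geo}^2\simeq2ML^2/r^3$ and $\sigma\simeq\frac25r^{5/2}(2ML^2)^{-1/2}$, we obtain
\begin{equation}\label{force}
F^r_{\rm self}\equiv\mu\left[\ddot r-\ddot r_{\rm geo}(r)\right]
=\frac{55}{4}\,[\kappa+o(1)]\,\frac{\mu^2(2ML^2)^{3/2}}{r^{13/2}} .
\end{equation}
The force points {\em outward}. Its ratio to the geodesic attraction $3\mu ML^2/r^4$ is
$\frac{11}{3}\kappa\mu/\sigma$, which reaches order unity at $r\sim(\mu^2ML^2)^{1/5}$.
First-order perturbation theory ends there, so Eq.~(\ref{force}) does not imply a bounce.
Nor does it conflict with the inward force of Ref.~\cite{BL}, which concerns a different
orbit, region and gauge.

In summary, the gravitational SF at the end of a non-radial plunge into a Schwarzschild black
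hole loses all memory of the initial data, and obeys the gauge-invariant law
(\ref{main}) with the explicit constant (\ref{kap}). The result is asymptotic, and does not
replace a numerical calculation at finite radius, but it provides a limit against which such
calculations can be tested. It covers every $L\neq0$, however small. The exactly radial orbit
of Ref.~\cite{BL} is not covered: the geometry seen along it tends to a Kasner spacetime
rather than a plane wave, and we have not determined the corresponding constant. That case,
and the extension to more general spacelike singularities, are natural next steps.

\end{document}
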